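\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\al}{{\mathcal A}}
\newcommand{\bl}{{\mathcal B}}
\newcommand{\wit}{{\mathcal W}}
\newcommand{\cls}{{\mathcal S}_{\theta}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{How Much of the Hamiltonian Does Holography Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arguments that canonical gravity is holographic use the projector onto the vacuum, or arbitrarily high powers of the boundary Hamiltonian. Under the same physical assumptions, we prove that in asymptotically anti-de Sitter space \emph{one insertion} of the Hamiltonian is enough for any pure or mixed state whose energy distribution falls off like $e^{-E/\log E}$ or faster. Such a state is singled out among all states, and stably so, by its correlators in a small boundary region. We find the sharp condition on the energy distribution for this to hold, and a second sharp condition beyond which orthogonal states can agree with any number of insertions. For arbitrary states, one insertion of $e^{-\beta H}$ at one value of $\beta$ suffices.
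\end{abstract}

\section{Introduction}

Holography \cite{maldacena} implies that the state of a gravitational theory is recorded at the boundary of spacetime. Raju \cite{raju}, following \cite{marolf,banerjee}, argued that this much is already contained in canonical gravity: in asymptotically anti-de Sitter (AdS) space, two solutions of the Wheeler-DeWitt (WdW) equation that agree on all asymptotic observables are equal. The key step is that the Hamiltonian $H$ is a boundary term, so that the vacuum projector $\lim_{\beta\to\infty}e^{-\beta H}$ is an asymptotic observable. In this paper we ask how much of this access to $H$ is needed.

The projector has remained central in later work. It underlies the extension to flat space \cite{laddha} and the measurement protocols of \cite{cpr,gaddam}. The result closest to ours is that of Chowdhury, Godet, Papadoulaki and Raju \cite{cgpr}. They solve the constraints at leading order in Newton's constant and show that correlators of boundary fields with \emph{all} powers of $H$ fix the state, subject to a restriction on its energy. It is also known that a single $H$ can register particular excitations \cite{giddings,split}. On the other side, it has been argued that low-order gravitational measurements reveal little beyond the total charges \cite{donnelly,giddings}.

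We show that correlators linear in $H$ determine the whole state, for a class that contains all states of bounded energy and all thermal states. No projector and no higher moments are needed, and the state is distinguished even from competitors outside this class. We also determine, in terms of the decay of the energy distribution, exactly when one insertion is guaranteed to work and when all insertions together are.

We do not construct a nonperturbative theory of gravity. Our positive results are theorems about any theory that obeys the three assumptions of \cite{raju}. Our counterexamples live in the leading-order theory of \cite{cgpr}, which obeys these assumptions.

Section 2 describes the observables and section 3 states the results. Sections 4 and 5 contain the proofs, and section 6 discusses some consequences.

\section{Asymptotic observables in anti-de Sitter space}

We consider gravity coupled to matter in asymptotically global AdS$_{d+1}$, with unit AdS radius. The solutions of the WdW equation form a separable Hilbert space, and a \emph{state} is a density matrix on this space. The normalizable falloffs of the metric and of a scalar field define the asymptotic operators $t_{ij}=\lim r^{d-2}h_{ij}$ and $O=\lim r^{\Delta}\phi$. With the vacuum energy subtracted, the Hamiltonian is \cite{regge,deharo}
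\begin{equation}\label{ham}
H=\frac{d}{16\pi G_N}\int_{S^{d-1}}t_{tt}.
\end{equation}

Let $\al_0$ be a von Neumann algebra of bounded functions of asymptotic operators, smeared over a boundary region near $t=0$. The region may be an arbitrarily thin time band or, as we explain in section 4, an arbitrarily small patch. We write
\[
X(t)=e^{iHt}Xe^{-iHt},\qquad X_g=\int g(t)X(t)\,dt .
\]
Fix any $\epsilon>0$. Our basic observables form the unital $*$-algebra $\al$ generated by the $X_g$ with $X\in\al_0$ and $g\in C_c^\infty(-\epsilon,\epsilon)$. They are localized within a time $\epsilon$ of the chosen region. We denote by $\bl$ the von Neumann algebra generated by $\al_0$ and its translates to \emph{all} times.

Since $[H,X_g]=iX_{g'}$, the algebra $\al$ is closed under commutation with $H$. Each of its elements is therefore bounded on the domain of $H^n$ in the graph norm and, by interpolation, on the domain of $H^{n/2}$. So, for a state $\sigma$ with $\tr\sigma H^n<\infty$, we can define
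\begin{equation}\label{data}
\ev{H^kX}_\sigma=\tr\big[(H^{k/2}\sigma^{1/2})^\dagger H^{k/2}X\sigma^{1/2}\big],\qquad X\in\al,\quad 0\le k\le n .
\end{equation}
We call these numbers the \emph{data of order $n$}. Any correlator of elements of $\al$ with at most $n$ insertions of $H$, in any positions, is a linear combination of them. We say that they \emph{determine} a state if no other state with finite $n$-th moment has the same data. Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert-Schmidt norms.

\section{Two theorems about canonical holography}

The order that is needed depends on the high-energy tail of the state. By a \emph{profile} we mean an increasing concave function $\theta:[0,\infty)\to[0,\infty)$ such that $\theta(e^u)$ is convex in $u$ and $\theta(E)/\log E\to\infty$. Examples are $cE^\alpha$ with $0<\alpha\le1$, and $E/\log E$ continued linearly to small $E$. We set
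\[
\cls=\{\rho:\ \tr\rho\,e^{\theta(H)}<\infty\},\qquad
I_1(\theta)=\int_1^\infty\frac{\theta(E)}{E^2}\,dE,\qquad
I_\infty(\theta)=\int_1^\infty\frac{\theta(E)}{E^{3/2}}\,dE .
\]

\begin{theorem}\label{main}
Under the three assumptions listed in section 4, the following hold.
\begin{enumerate}
\item[(a)] If $I_1(\theta)=\infty$, every $\rho\in\cls$ is determined by its data of order one, $\ev{X}$ and $\ev{HX}$. Moreover, for every $\eta>0$ there are finitely many of these correlators and a $\delta>0$ such that every state $\sigma$ that reproduces them to within $\delta$ obeys $\|\sigma-\rho\|_1<\eta$.
\item[(b)] If $I_\infty(\theta)=\infty$, every $\rho\in\cls$ is determined by its data of all orders.
\item[(c)] For any one $\beta>0$, every state is determined by the correlators $\ev{e^{-\beta H}X}$ with $X\in\al$.
\end{enumerate}
\end{theorem}

All these data can be computed from the asymptotic algebra of \cite{raju}, which contains every bounded function of $H$. Part (c) therefore implies the result of \cite{raju}. Part (a) is our main result. It applies to every state of bounded energy, including black-hole microstates. It also applies to the canonical ensemble at every temperature, if the partition function is always finite. In each part the competing state is not required to lie in $\cls$.

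Neither the order nor the integral conditions can be improved.

\begin{theorem}\label{sharp}
Consider gravity coupled to a massless scalar at leading order in $G_N$, with $\al$ localized in a band $|t|<\tau<\pi/2$.
\begin{enumerate}
\item[(a)] No state is determined by its data of order zero.
\item[(b)] If $I_1(\theta)<\infty$, then for every $n$ there are two distinct states in $\cls$ with the same data of order $n$.
\item[(c)] If $I_\infty(\theta)<\infty$, there are two orthogonal pure states in $\cls$ with the same data of all orders.
\end{enumerate}
\end{theorem}

For example, take $\theta=E^\alpha$. To determine every state in $\cls$, one insertion is enough when $\alpha=1$. When $\frac12\le\alpha<1$, all orders together are enough but no finite order is. When $\alpha<\frac12$, even all orders together fail. There is no profile for which the minimal order is finite and larger than one. Part (c) also shows that the conclusion of \cite{cgpr} does require some restriction on the energy.

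\section{Why one insertion is enough}

We take over the assumptions of \cite{raju}, in the following form.
\begin{enumerate}
\item The Hamiltonian of the complete theory is a boundary term. This is what makes \eqref{data} asymptotic data.
\item $H$ has a unique ground state $|\Omega\rangle$ of zero energy, and a gap $\gamma>0$. With $P=|\Omega\rangle\langle\Omega|$, this means $H\ge\gamma(1-P)$.
\item Asymptotic operators acting at arbitrary times generate the Hilbert space from the vacuum. That is, $\bl|\Omega\rangle$ is dense.
\end{enumerate}

If the third assumption holds for a band, the usual Reeh-Schlieder argument \cite{rs,haag} extends it to a patch. This uses two standard facts: rotated patches generate the band, and $H\pm J\ge0$ for each generator $J$ of rotations in a plane. Suppose that $|\chi\rangle$ is orthogonal to $\bl|\Omega\rangle$ for the patch. Then $\langle\chi|U_1X_1\cdots U_nX_n|\Omega\rangle=0$ when the $X_i$ lie in a slightly smaller patch and the $U_i$ are small rotations and time translations. Write the $U_i$ as products of exponentials of the positive operators $H$ and $H\pm J$. Each parameter enters analytically in a half-plane, so smallness can be dropped one parameter at a time, and $|\chi\rangle=0$.

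We will also use the standard fact that \emph{$\bl$ contains every bounded operator}. To see this, let $C$ commute with $\bl$ and let $X\in\bl$. Then
\[
\langle\Omega|Ce^{iHt}X|\Omega\rangle=\langle\Omega|Xe^{-iHt}C|\Omega\rangle .
\]
The left side has only non-negative frequencies and the right side only non-positive ones. Both therefore equal their time average, $\ev{C}_\Omega\ev{X}_\Omega$. By the third assumption $C^\dagger|\Omega\rangle$ is proportional to $|\Omega\rangle$, and hence $C$ is a multiple of the identity.

\paragraph{Approximating operators on a state.}
We need to steer a given state to the vacuum using $\al$, with control of the energy. The analytic input is a quasi-analyticity theorem of Levinson and Beurling \cite[ch.~VII]{koosis}. We include a proof of the version that we use.

\begin{lemma}\label{beurling}
Let $\varphi\ge0$ be nondecreasing with $\int_1^\infty\varphi(E)E^{-2}dE=\infty$. Let $h$ be bounded and continuous on $\mathbb R$, and zero on $[-a,a]$ for some $a>0$. Suppose that for each $E\ge1$ there is a function $h_E$, analytic in the upper half-plane and continuous up to its boundary, with
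\[
|h_E(z)|\le Ce^{E\operatorname{Im}z},\qquad \sup_{\mathbb R}|h-h_E|\le Ce^{-\varphi(E)},
\]
where $C$ is independent of $E$. Then $h=0$.
\end{lemma}

\begin{proof}
The function $L(x)=\int_0^\infty h(t)e^{(ix-1)t}dt$ is bounded and analytic for $\operatorname{Im}x\ge0$. Take $x=2E$ with $E\ge1$. Replacing $h$ by $h_E$ changes $L(x)$ by at most $Ce^{-\varphi(E)}$. The new integrand decays exponentially in the first quadrant, so we may rotate the contour to $t=is$.

The function $e^{iEz}h_E(z)$ is bounded by $C$ in the half-plane and by $Ce^{-\varphi(E)}$ on $[-a,a]$. Seen from $z=is$ with $0<s\le a$, this interval has harmonic measure at least $\frac12$. By the two-constants theorem, the rotated integrand is at most $Ce^{-\varphi(E)/2-Es}$ for $s\le a$. For $s>a$ it is at most $Ce^{-Es}$. Thus
\[
|L(2E)|\le3Ce^{-\mu(E)},\qquad \mu(E)=\min\{\varphi(E)/2,\ aE\}.
\]
The integral $\int_1^\infty\mu(E)E^{-2}dE$ diverges. This is clear if $\mu=\varphi/2$ for all large $E$. Otherwise there are arbitrarily large $E_0$ with $\mu(E_0)=aE_0$, and each interval $[E_0,2E_0]$ contributes at least $a/2$.

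A nonzero bounded analytic function in the half-plane obeys $\int\log|L(x)|\,(1+x^2)^{-1}dx>-\infty$. So $L=0$, and $h$ vanishes for $t>0$. The same argument applied to $\overline{h(-t)}$ and $\overline{h_E(-\bar z)}$ deals with $t<0$.
\end{proof}

The next lemma strengthens the Reeh-Schlieder theorem for analytic vectors (see, for example, \cite{sw}). Its proof uses only $H\ge0$.

\begin{lemma}\label{dense}
Let $I_1(\theta)=\infty$ and let $S$ be an operator with $\|e^{\theta(H)/2}S\|_2<\infty$. Suppose that $B\in\bl$ preserves the domain of $H$ and that $[H,B]$ is bounded. Then for every $\delta>0$ there is a $Y\in\al$ with $\|(1+H)(Y-B)S\|_2<\delta$.
\end{lemma}

\begin{proof}
Consider the Hilbert space of operators $K$ with finite norm $\|K\|_*=\|(1+H)K\|_2$. Elements of $\al$ act boundedly on it by left multiplication. Let $\ell(K)=\tr G^\dagger(1+H)K$, with $\|G\|_2<\infty$, be a continuous functional that vanishes on $\al S$. It is enough to show that $\ell(BS)=0$.

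Let $X_1,\dots,X_n$ be generators of $\al$ whose smearing functions are supported in $(-\epsilon/2,\epsilon/2)$. Put $t_k=s_1+\dots+s_k$ and
\[
h(s_1,\dots,s_n)=\ell\big(X_1(t_1)\cdots X_n(t_n)S\big).
\]
This vanishes when all $|s_k|<\epsilon/2n$. As a function of a single variable $s=s_j$, it has the form
\[
\ell\big(A\,e^{iHs}A'e^{-iHs}S'\big),
\]
where $A$ and $A'$ act boundedly and $S'=e^{-iH\sum_{k\ne j}s_k}S$. Define $h_E$ by replacing $S'$ with $\Pi_ES'$, where $\Pi_E$ projects onto $H\le E$. Since $H\ge0$, this function extends to $\operatorname{Im}s\ge0$ and is bounded there by $Ce^{E\operatorname{Im}s}$. On the real axis, the error is at most a constant times
\[
\|(1-\Pi_E)S\|_*\le\|e^{\theta(H)/2}S\|_2\,\sup_{y\ge E}(1+y)e^{-\theta(y)/2}\le Ce^{-\theta(E)/4}.
\]
Applying Lemma \ref{beurling} to $s_1,\dots,s_n$ in turn shows that $h$ vanishes identically.

The products $X_1(t_1)\cdots X_n(t_n)$ and the identity span a $*$-algebra $\mathcal D$, and we have shown that $\ell$ vanishes on $\mathcal DS$. This algebra is invariant under time translations, and it is ultraweakly dense in $\bl$ by the bicommutant theorem. For $g\in C_c^\infty(\mathbb R)$, the functional
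\[
A\longmapsto\ell(A_gS)=\tr G^\dagger\big(A_g(1+H)S+iA_{g'}S\big)
\]
is ultraweakly continuous. It vanishes on $\mathcal D$, hence on $\bl$, and so $\ell(B_gS)=0$. Finally, let $g\ge0$ approach a delta function. Then $(1+H)B_gS=B_g(1+H)S+[H,B]_gS$ tends to $(1+H)BS$ in Hilbert-Schmidt norm. Therefore $\ell(BS)=0$.
\end{proof}

Since $\bl$ contains all bounded operators, Lemma \ref{dense} applies to $B=|\chi\rangle\langle\psi|$ for any two vectors in the domain of $H$.

\paragraph{A reconstruction formula with a certificate.}
Choose any $X_1,\dots,X_m,Y_1,\dots,Y_m\in\al$. We think of $Y_j$ as sending the $j$-th component of the state to the vacuum, and of $X_j$ as recreating it. Put $R=1-\sum_jX_jY_j$ and $x^2=\|\sum_jX_jX_j^\dagger\|$, and define
\begin{equation}\label{witness}
\widehat\sigma=\sum_{i,j}\ev{Y_j^\dagger Y_i}_\sigma\,X_i|\Omega\rangle\langle\Omega|X_j^\dagger,\qquad
\wit=R^\dagger R+\frac{x^2}{\gamma}\sum_jY_j^\dagger HY_j .
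\end{equation}
The estimate $\widehat\sigma$ uses only data of order zero; the vacuum enters it as a known vector and is not measured. Since $Y^\dagger HY=HY^\dagger Y-[H,Y^\dagger]Y$, the number $\ev{\wit}_\sigma$ is given by data of order one. The operator $\wit$ plays the role of the parent Hamiltonians that certify tomography in spin chains \cite{cramer}.

\begin{proposition}
Every state $\sigma$ of finite mean energy obeys
\begin{equation}\label{cert}
\|\sigma-\widehat\sigma\|_1\le3(\sqrt w+w),\qquad w=\ev{\wit}_\sigma .
\end{equation}
If $\rho\in\cls$ and $I_1(\theta)=\infty$, the $X_j$ and $Y_j$ can be chosen to make $\ev{\wit}_\rho$ arbitrarily small.
\end{proposition}

\begin{proof}
Let $T=\sigma^{1/2}$ and $Z=\sum_jX_jPY_j$. The gap gives
\[
q\equiv\sum_j\|(1-P)Y_jT\|_2^2\le\gamma^{-1}\sum_j\ev{Y_j^\dagger HY_j}_\sigma .
\]
From $1-Z=R+\sum_jX_j(1-P)Y_j$ we obtain
\[
a\equiv\|(1-Z)T\|_2\le\|RT\|_2+x\sqrt q\le\sqrt{2w}.
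\]
Writing $\sigma-Z\sigma Z^\dagger=(1-Z)TT^\dagger+ZTT^\dagger(1-Z)^\dagger$ gives $\|\sigma-Z\sigma Z^\dagger\|_1\le a(2+a)$. Next,
\[
\widehat\sigma-Z\sigma Z^\dagger=\sum_{i,j}\ev{Y_j^\dagger(1-P)Y_i}_\sigma\,X_iPX_j^\dagger .
\]
The coefficients form a positive matrix of trace $q$, so this operator is positive with trace at most $x^2q\le w$. The two bounds add up to at most $2\sqrt{2w}+3w$, which proves \eqref{cert}.

For the second claim, let $S=\rho^{1/2}$ and fix $\eta>0$. Choose orthonormal eigenvectors $|\psi_1\rangle,\dots,|\psi_m\rangle$ of $\rho$, with nonzero eigenvalues, such that the projector $\Pi$ onto their span obeys $\|(1-\Pi)S\|_2<\eta$. They lie in the domain of $H$, because $\tr\rho H^2<\infty$. Lemma \ref{dense}, applied with $P$ in place of $S$, provides $X_j$ with $\|X_j|\Omega\rangle-|\psi_j\rangle\|<\eta/m$. This fixes $x$. A second application, with $B_j=|\Omega\rangle\langle\psi_j|$, provides $Y_j$ with $\|(1+H)(Y_j-B_j)S\|_2<\delta$, for any $\delta>0$ that we like. Now
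\[
RS=(1-\Pi)S+\sum_j\big(|\psi_j\rangle-X_j|\Omega\rangle\big)\langle\psi_j|S+\sum_jX_j(B_j-Y_j)S .
\]
Also $HB_j=0$, so $\|H^{1/2}Y_jS\|_2<\delta$. Therefore
\[
\ev{\wit}_\rho\le(2\eta+x\sqrt m\,\delta)^2+x^2m\delta^2/\gamma .
\]
This is made small by choosing first $\eta$ and then $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Choose the operators so that $w=\ev{\wit}_\rho$ obeys $6(\sqrt w+w)<\eta$. By \eqref{cert}, any $\sigma$ of finite mean energy satisfies
\[
\|\sigma-\rho\|_1\le3\big(\ev{\wit}_\sigma^{1/2}+\ev{\wit}_\sigma\big)+\|\widehat\sigma-\widehat\rho\|_1+3(\sqrt w+w).
\]
The right side is a continuous function of finitely many correlators of $\sigma$ of order at most one. It is smaller than $\eta$ when these take their values in $\rho$. This proves stability. Since $\eta$ is arbitrary, it also proves uniqueness.

(c) Suppose that $\rho$ and $\sigma$ give the same correlators. Taking complex conjugates, we have $\tr Xe^{-\beta H}(\rho-\sigma)=0$ for all $X\in\al$. Write $\rho-\sigma=KG$ with $K$ and $G$ Hilbert-Schmidt. Then $S=e^{-\beta H}K$ obeys the hypothesis of Lemma \ref{dense} with $\theta=2\beta E$, and $\tr XSG=0$ for all $X\in\al$. By the lemma, $\langle\psi|SG|\chi\rangle=0$ for all $|\psi\rangle$ and $|\chi\rangle$ in the domain of $H$. So $e^{-\beta H}(\rho-\sigma)=0$, and $\rho=\sigma$.

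(b) We use two classical results. The first is part of the Denjoy-Carleman theorem \cite[Thm.~19.11]{rudin}: for a log-convex sequence $M_n$, the series $\sum M_n^{-1/n}$ diverges if and only if $\int_1^\infty y^{-2}\log\sup_n(y^n/M_n)\,dy$ does. The second is Carleman's criterion \cite{shohat}: a positive measure on $[0,\infty)$ whose moments obey $\sum s_k^{-1/2k}=\infty$ is the only such measure with these moments.

Set $M_n=\sup_{y\ge1}y^ne^{-\theta(y^2)}$, which is log-convex. Given $y\ge1$, let $p\ge0$ be the slope of a supporting line of the convex function $\theta(e^{2u})$ at $u=\log y$. Then $M_{\lfloor p\rfloor}\le y^pe^{-\theta(y^2)}$, and so $\sup_n(y^n/M_n)\ge e^{\theta(y^2)}/y$. Thus $I_\infty=\infty$ implies $\sum M_n^{-1/n}=\infty$. Since $(M_n/M_0)^{1/n}$ is nondecreasing, $\sum M_{4k}^{-1/4k}$ diverges as well.

Now let $\sigma$ have the same data of all orders as $\rho$. Both states obey $\ev{H^{2k}}\le CM_{4k}$. For $X\in\al$, define a complex measure on sets of energies by $\nu(\mathcal E)=\tr(\rho-\sigma)1_{\mathcal E}(H)X$. All its moments vanish, and the Cauchy-Schwarz inequality gives
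\[
\int E^k\,d|\nu|\le2\|X\|\ev{H^{2k}}^{1/2}\le C'M_{4k}^{1/2}.
\]
So the positive and negative parts of $\operatorname{Re}\nu$ have equal moments, which obey Carleman's criterion, and the same is true for $\operatorname{Im}\nu$. Hence $\nu=0$. Integrating $e^{-\beta E}$ against $\nu$ and using (c) gives $\sigma=\rho$.
\end{proof}

\section{Where polynomial correlators fail}

We now prove Theorem \ref{sharp}. At leading order in $G_N$, the solutions of the constraints form the Fock space of the scalar and the transverse-traceless gravitons, and \eqref{ham} acts as the Fock Hamiltonian \cite{cgpr}. Here $\al_0$ is generated by the boundary values of these free fields. The three assumptions hold, since $H$ is gapped and the boundary fields at all times give every oscillator.

We use the theorem of Ingham \cite{ingham} in the form given in \cite[ch.~IV]{koosis}. If $\vartheta\ge0$ is nondecreasing and $\int_1^\infty\vartheta(\lambda)\lambda^{-2}d\lambda<\infty$, then every interval supports a nonzero real function whose Fourier transform is $O(e^{-\vartheta(|\lambda|)})$.

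\paragraph{A hidden mode.}
Let $\theta$ be a profile with $I_1<\infty$. This covers (b) and (c), since $I_1\le I_\infty$, and for (a) any such profile will do. The spherically symmetric part of $O$ is
\[
\sum_{j\ge0}c_j\big(a_je^{-i\omega_jt}+a_j^\dagger e^{i\omega_jt}\big),\qquad \omega_j=d+2j,\qquad
c_j^2\propto\frac{(d)_j\,(d/2+1)_j}{j!\,(d/2)_j}.
\]
We only need that the $c_j$ are real and bounded away from zero.

Take a function $b$ supported in $(\tau,\pi-\tau)$ from Ingham's theorem, with $\vartheta(\omega)=\theta(\omega)+\sqrt\omega$. Extend it by $b(t+\pi)=(-1)^db(t)$, so that its frequencies are integers of the same parity as $d$. Let $u=\prod_k(\partial_t+ik)\,b$, where $k$ runs over the integers of this parity with $|k|<d$. Then $u$ is real and vanishes for $|t|\le\tau$. It is nonzero, because a nonzero bump function cannot solve an ordinary differential equation with constant coefficients. The low frequencies have been removed, so $u=\sum_{j\ge0}(u_je^{-i\omega_jt}+\text{c.c.})$. Define
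\[
Q=\sum_j\big(\bar f_ja_j+f_ja_j^\dagger\big),\qquad f_j=iu_j/c_j,\qquad U_\lambda=e^{i\lambda Q}.
\]
The commutator of $O$ at time $t$ with $Q$ is $iu(t)$, so $U_\lambda$ commutes with $\al$. The decay of the $f_j$ ensures
\begin{equation}\label{decay}
\sum_j|f_j|^2e^{\theta(\omega_j)}<\infty,\qquad M\equiv\sum_j|f_j|^2\omega_je^{\sqrt{\omega_j}}<\infty .
\end{equation}
Since $H$ is quadratic in the oscillators,
\begin{equation}\label{shift}
U_\lambda^\dagger HU_\lambda=H+\lambda\dot Q+\lambda^2\kappa,\qquad \dot Q=i[H,Q],\qquad\kappa=\sum_j\omega_j|f_j|^2 .
\end{equation}
In the coherent state $|\lambda\rangle=U_\lambda|\Omega\rangle$, the occupation numbers are independent Poisson variables with means $\lambda^2|f_j|^2$.

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) The states $U_\lambda\rho U_\lambda^\dagger$ have the same data of order zero. If they all equalled $\rho$, a finite-dimensional eigenspace of $\rho$ would be invariant under every $U_\lambda$. This is impossible, since $Q$ has no eigenvectors.

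(b) A profile is subadditive, so \eqref{decay} gives
\[
\langle\lambda|e^{\theta(H)}|\lambda\rangle\le\exp\Big(\theta(0)+\lambda^2\sum_j|f_j|^2(e^{\theta(\omega_j)}-1)\Big)<\infty .
\]
By \eqref{shift}, $\langle\lambda|H^kX|\lambda\rangle$ is a polynomial in $\lambda$ of degree at most $2k$ for each $X\in\al$. For $k\le n$ its $(2n+1)$-th finite difference vanishes. Hence the two states
\[
\rho_\pm=2^{-2n}\sum_{\substack{0\le\lambda\le2n+1\\ (-1)^\lambda=\pm1}}\binom{2n+1}{\lambda}\,|\lambda\rangle\langle\lambda|
\]
lie in $\cls$ and have the same data of order $n$. They differ because distinct coherent states are linearly independent.

(c) We adapt the observation of \cite{app} that moments cannot detect the relative phase of two wavepackets with disjoint supports. Since $I_\infty<\infty$, Ingham's theorem gives a nonzero real function $F(y)=\int\tilde F(\lambda)e^{i\lambda y}d\lambda$, supported in $(1,2)$, with
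\[
|\tilde F(\lambda)|\le C(1+|\lambda|)^{-2}e^{-\theta(2M\lambda^2)}.
\]
Consider
\[
|\Psi_\pm\rangle\propto\big(F(Q)\pm F(-Q)\big)|\Omega\rangle .
\]
In the vacuum, $Q$ has a centered Gaussian distribution. The two terms are therefore orthogonal and have equal nonzero norms, and $\langle\Psi_+|\Psi_-\rangle=0$.

The function $\tilde F$ decays faster than any power, so \eqref{shift} gives
\[
H^kF(Q)|\Omega\rangle=\int\tilde F(\lambda)\,U_\lambda(H+\lambda\dot Q+\lambda^2\kappa)^k|\Omega\rangle\,d\lambda=\sum_{r=0}^{2k}F^{(r)}(Q)|\xi_r\rangle
\]
for some vectors $|\xi_r\rangle$. This vector lies in the spectral subspace $Q>0$. For $X\in\al$, the vector $XF(-Q)|\Omega\rangle$ lies in the subspace $Q<0$. The two are orthogonal, and the same holds with $Q$ and $-Q$ exchanged. So the cross terms drop out of $\ev{H^kX}$ for every $k$, and $|\Psi_\pm\rangle$ have the same data of all orders.

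It remains to bound the energy. Let $p_\lambda(E)$ be the probability that $H>E$ in $|\lambda\rangle$, and suppose that $2M\lambda^2\le E$. The probability that some mode with $\omega_j>E$ is occupied is at most $\lambda^2Me^{-\sqrt E}/E$. For the other modes, we use Chernoff's bound with parameter $s=E^{-1/2}$, together with $e^{s\omega_j}-1\le s\omega_je^{\sqrt{\omega_j}}$. This gives
\[
p_\lambda(E)\le\tfrac12e^{-\sqrt E}+\exp\big(-\sqrt E+\lambda^2M/\sqrt E\big)\le2e^{-\sqrt E/2}.
\]
Using $p_\lambda\le1$ for the remaining values of $\lambda$, we find
\[
\|(1-\Pi_E)F(\pm Q)|\Omega\rangle\|\le\int|\tilde F(\lambda)|\,p_{\pm\lambda}(E)^{1/2}d\lambda\le C\big(e^{-\sqrt E/4}+e^{-\theta(E)}\big).
\]
Because $\theta$ is increasing and $I_\infty<\infty$, we have $\theta(E)=o(\sqrt E)$. The probability that $H>E$ in $|\Psi_\pm\rangle$ is therefore $O(e^{-2\theta(E)})$, and both states belong to $\cls$.
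\end{proof}

\section{Discussion}

\paragraph{What gravity contributes.}
If $I_1=\infty$ and \emph{both} states are known to lie in $\cls$, no insertion of $H$ is needed. Indeed, $\rho-\sigma=SG$ with $S=(\rho+\sigma)^{1/2}$ and $G$ Hilbert-Schmidt, and the proof of Theorem \ref{main}(c) applies. That statement also holds without gravity, but it rests on a promise which the observers cannot check: by Theorem \ref{sharp}(a), an excitation can be hidden from $\al$. The Gauss law removes the need for the promise. It lets the observers measure $\ev{\wit}$, which bounds everything that they might have missed.

\paragraph{Generic and unknown states.}
Give the states of finite mean energy the norm $\|(1+H)^{1/2}\sigma(1+H)^{1/2}\|_1$. Each $\ev{\wit}$ is continuous in this norm, so the states for which $\inf_\wit\ev{\wit}=0$ form a countable intersection of open sets. This set is dense, since it contains the states of bounded energy. A generic state, in the sense of Baire, is therefore determined at order one.

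The observers also need not know the state in advance. Suppose that the partition function is finite at all temperatures. The bound $\tr\rho\,e^{\beta H}\le C$ implies $\rho\le Ce^{-\beta H}$, and $\wit$ is positive. So a single list of operators, chosen for the thermal state, reconstructs and certifies every state that obeys this bound, to any prescribed accuracy.

\paragraph{Noisy measurements of the mass.}
A direct measurement of the vacuum projector must resolve the gap. Our certificate does not require this. Suppose that a detector reports the energy with Gaussian noise of width $v\ge\gamma$, and that we keep only the sign of the reading. With $\Phi$ the normal distribution function, this measures $H_v=5v\,(\Phi(H/v)-\frac12)$, which obeys
\[
\gamma(1-P)\le H_v\le2H .
\]
The bound \eqref{cert} therefore holds with $H_v$ in place of $H$, and $\ev{\wit}_\rho$ at most doubles. To estimate $\ev{Y^\dagger H_vY}$, one makes a two-outcome measurement with Kraus operator $Y/\|Y\|$ and then reads the detector. The estimator is bounded by $\frac52v\|Y\|^2$. For a fixed list of operators, accuracy and confidence, $O(v^2)$ repetitions are enough.

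We have not bounded the norms of the $X_j$ and $Y_j$. They may be very large, which is where the smallness of the signals stressed in \cite{giddings} would appear. For states whose energy grows like $1/G_N$, the operators depend on $G_N$ and the required accuracy may be nonperturbative. There is thus no conflict with the evidence in \cite{bahiru} that excitations of such states can be hidden to all orders in $G_N$. Estimating these norms is the main problem that we leave open.

\paragraph{Without a unique vacuum?}
The second and third assumptions can be dropped at the price of one more number. Assume only that $H\ge0$ and $e^{iHt}\in\bl$. Let $\rho\in\cls$ with $I_1=\infty$, and let $\sigma$ have the same data of order one and the same $\ev{H^2}$. Then the two states agree on all of $\bl$.

To prove this, put $S=\rho^{1/2}$ and $T=\sigma^{1/2}$. The data of order zero show that $V:XS\mapsto XT$ extends to an isometry on the Hilbert-Schmidt closure of $\al S$, which intertwines $\al$. By Lemma \ref{dense}, this closure contains $e^{iHt}XS$, and hence also $HS$. The data of order one say that $VHS$ is the orthogonal projection of $HT$ onto the range of $V$. The two have equal norms, so $VHS=HT$. Commuting $H$ through $X$ gives $HV=VH$ on $\al S$. This extends to the closure of $\al S$ in the graph norm of $H$, which contains $e^{iHt}XS$ by Lemma \ref{dense}. So $e^{-iHt}Ve^{iHt}XS$ is independent of $t$, and $V$ intertwines time translations as well as $\al$. Together these generate $\bl$, and the claim follows from $VS=T$.

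This version allows degenerate vacua and needs no gap. It suggests that a similar result holds in flat space, where the charges that label the soft vacua \cite{laddha} would have to be included as well.

\begin{thebibliography}{99}
\bibitem{maldacena} J.~Maldacena, \emph{The large N limit of superconformal field theories and supergravity}, hep-th/9711200.
\bibitem{raju} S.~Raju, \emph{Is holography implicit in canonical gravity?}, arXiv:1903.11073.
\bibitem{marolf} D.~Marolf, \emph{Unitarity and holography in gravitational physics}, arXiv:0808.2842.
\bibitem{banerjee} S.~Banerjee, J.-W.~Bryan, K.~Papadodimas and S.~Raju, \emph{A toy model of black hole complementarity}, arXiv:1603.02812.
\bibitem{laddha} A.~Laddha, S.~G.~Prabhu, S.~Raju and P.~Shrivastava, \emph{The holographic nature of null infinity}, arXiv:2002.02448.
\bibitem{cpr} C.~Chowdhury, O.~Papadoulaki and S.~Raju, \emph{A physical protocol for observers near the boundary to obtain bulk information in quantum gravity}, arXiv:2008.01740.
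\bibitem{gaddam} N.~Gaddam and Ashik~H, \emph{Holography of information in a ball of finite radius}, arXiv:2410.17316.
\bibitem{cgpr} C.~Chowdhury, V.~Godet, O.~Papadoulaki and S.~Raju, \emph{Holography from the Wheeler-DeWitt equation}, arXiv:2107.14802.
\bibitem{giddings} S.~B.~Giddings, \emph{On the questions of asymptotic recoverability of information and subsystems in quantum gravity}, arXiv:2112.03207.
\bibitem{split} S.~Raju, \emph{Failure of the split property in gravity and the information paradox}, arXiv:2110.05470.
\bibitem{donnelly} W.~Donnelly and S.~B.~Giddings, \emph{Gravitational splitting at first order: quantum information localization in gravity}, arXiv:1805.11095.
\bibitem{regge} T.~Regge and C.~Teitelboim, \emph{Role of surface integrals in the Hamiltonian formulation of general relativity}, Annals Phys.\ 88 (1974) 286.
\bibitem{deharo} S.~de Haro, K.~Skenderis and S.~N.~Solodukhin, \emph{Holographic reconstruction of spacetime and renormalization in the AdS/CFT correspondence}, hep-th/0002230.
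\bibitem{rs} H.~Reeh and S.~Schlieder, \emph{Bemerkungen zur Unit\"ar\"aquivalenz von Lorentzinvarianten Feldern}, Nuovo Cim.\ 22 (1961) 1051.
\bibitem{haag} R.~Haag, \emph{Local Quantum Physics}, Springer (1992).
\bibitem{koosis} P.~Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press (1988).
\bibitem{sw} A.~Strohmaier and E.~Witten, \emph{Analytic states in quantum field theory on curved spacetimes}, arXiv:2302.02709.
\bibitem{cramer} M.~Cramer et al., \emph{Efficient quantum state tomography}, arXiv:1101.4366.
\bibitem{rudin} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill (1987).
\bibitem{shohat} J.~A.~Shohat and J.~D.~Tamarkin, \emph{The Problem of Moments}, American Mathematical Society (1943).
\bibitem{ingham} A.~E.~Ingham, \emph{A note on Fourier transforms}, J.\ London Math.\ Soc.\ 9 (1934) 29.
\bibitem{app} Y.~Aharonov, H.~Pendleton and A.~Petersen, \emph{Modular variables in quantum theory}, Int.\ J.\ Theor.\ Phys.\ 2 (1969) 213.
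\bibitem{bahiru} E.~Bahiru, A.~Belin, K.~Papadodimas, G.~S\'arosi and N.~Vardian, \emph{Holography and localization of information in quantum gravity}, arXiv:2301.08753.
\end{thebibliography}

\end{document}
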